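# The almost complex Chern–Ricci flow from singular initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng determined the maximal existence time of the almost complex Chern–Ricci flow starting from a smooth metric. We extend his theorem to the largest possible class of initial data. On any compact almost complex manifold, a positive current $\theta+i\partial\bar\partial u$ with zero Lelong numbers generates a unique smooth flow, which exists for the expected maximal time. Conversely, every smooth flow on an open time interval $(0,S)$ starts from such a current. For positive Lelong numbers we prove smoothing after a waiting time, with the optimal constant. A K3 example shows that the waiting time is not local, which answers a question of Di Nezza, Guedj and Lu in the negative.

## 1. Introduction

Let $(M,J)$ be a compact connected almost complex manifold of real dimension $2n$. The almost complex Chern–Ricci flow of almost Hermitian metrics is
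$$\partial_t\omega_t=-\mathrm{Ric}^{1,1}(\omega_t).\tag{1.1}$$
Fix a background almost Hermitian metric $\omega$ and put $\chi=-\mathrm{Ric}^{1,1}(\omega)$. For a smooth real $(1,1)$-form $\theta$, set $\theta_t=\theta+t\chi$ and
$$I(\theta)=\{t>0:\ \theta_t+i\partial\bar\partial\psi>0\text{ for some }\psi\in C^\infty(M)\},\qquad T(\theta)=\sup I(\theta),$$
with $\sup\emptyset=0$. The set $I(\theta)$ is an open interval.

We have $\mathrm{Ric}^{1,1}(\omega_t)=\mathrm{Ric}^{1,1}(\omega)-i\partial\bar\partial\log(\omega_t^n/\omega^n)$. Integrating in time shows that the solutions of (1.1) are exactly the families $\omega_t$ obtained, for some $\theta$, from solutions of
$$\dot\varphi_t=\log\frac{\omega_t^n}{\omega^n},\qquad \omega_t=\theta_t+i\partial\bar\partial\varphi_t>0.\tag{$E_\theta$}$$

### Previous results

Zheng [Z, Theorem 1.1] proved that (1.1), started from a smooth metric $\omega_0$, has a unique maximal solution, defined on $[0,T(\omega_0))$. His proof builds on Chu–Tosatti–Weinkove [CTW] and Chu [C2]. The theorem extends those of Tian–Zhang [TZ] and Tosatti–Weinkove [TW]. To my knowledge it is still the best existence theorem for (1.1) when $J$ is not integrable.

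For integrable $J$, singular data are well studied.

- On Kähler manifolds, following Song–Tian [ST], Guedj–Zeriahi [GZ] ran the flow from currents with zero Lelong numbers. Di Nezza–Lu [DL] proved uniqueness and treated positive Lelong numbers.
- On Hermitian manifolds, Nie [N] treated bounded potentials, Tô [T] zero Lelong numbers, and Dang [Da] positive Lelong numbers.
- Di Nezza–Guedj–Lu [DGL] study the decay of singularities in the Kähler case.
- For $n=1$, Topping–Yin [TY] put complete Ricci flows in bijection with nonatomic measures.

The higher-dimensional proofs use Skoda's integrability theorem, Kołodziej's $L^p$ estimate, and Laplacian estimates in holomorphic coordinates. The usual proofs of these tools need $J$ to be integrable.

### New results

Let $\mathrm{PSH}(\theta)$ be the set of $u\in L^1(M)$ with $\theta+i\partial\bar\partial u\ge0$ as a current. We always take the canonical upper semicontinuous representative (see §2). The Lelong numbers of $u$ are
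$$\nu(u,x)=\lim_{r\to0}\frac{\max_{\bar B(x,r)}u}{\log r^2},\qquad \nu(u)=\sup_{x\in M}\nu(u,x).$$
In this normalization $\log|z|^2$ has Lelong number $1$ at the origin.

Let $\mathcal P$ be the set of all currents $\Theta=\theta+i\partial\bar\partial u$ with $u\in\mathrm{PSH}(\theta)$. The smooth form $\theta$ need not be closed or positive. By elliptic regularity, two potentials of $\Theta$ differ by a smooth function. So $\nu(\Theta)=\nu(u)$ and $T(\Theta)=T(\theta)$ are well defined.

**Theorem A.** *Let $(M,J)$ be any compact connected almost complex manifold.*

*(a) Let $\Theta\in\mathcal P$ have $\nu(\Theta)=0$ and $T=T(\Theta)>0$. Then (1.1) has a smooth solution on $M\times(0,T)$ with $\omega_t\to\Theta$ as currents when $t\to0$. Any smooth solution on $M\times(0,S)$ with this limit has $S\le T$ and coincides with it.*

*(b) Conversely, every smooth solution of (1.1) on $M\times(0,S)$ converges, as $t\to0$, to a current $\Theta\in\mathcal P$ with $\nu(\Theta)=0$.*

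*(c) Fix $\theta$ with $T=T(\theta)>0$. Each $u\in\mathrm{PSH}(\theta)$ with $\nu(u)=0$ is the limit as $t\to0$, pointwise and in $L^1$, of a unique smooth solution $\varphi^u$ of $(E_\theta)$ on $M\times(0,T)$. The map $u\mapsto\varphi^u$ is an order-preserving homeomorphism onto the set of all smooth solutions, for the $L^1$ and $C^\infty_{\rm loc}$ topologies.*

Zheng's theorem corresponds to (a) with $\Theta$ smooth and positive definite. By (b), the class of initial data in (a) cannot be enlarged. Part (b) assumes nothing about the behaviour of the solution near $t=0$. I do not know of an earlier statement of it for $n\ge2$, even for the Kähler–Ricci flow.

**Theorem B.** *Let $\theta>0$, and let $u\in\mathrm{PSH}(\theta)$ satisfy $0<\nu(u)<T=T(\theta)$. There are smooth $u_j\downarrow u$ with $\theta+i\partial\bar\partial u_j>0$. The solutions of $(E_\theta)$ starting from $u_j$ decrease to a limit $\varphi_t\in\mathrm{PSH}(\theta_t)$ that does not depend on the choice of $(u_j)$. It has the following properties.*

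1. *$\varphi_t\to u$ pointwise and in $L^1$ as $t\to0$.*
2. *$\varphi$ is a smooth solution of $(E_\theta)$ on $M\times(\nu(u),T)$.*
3. *For $0<t\le\nu(u)$ and $x\in M$,*
$$\nu(u,x)-nt\le\nu(\varphi_t,x)\le\Big(1-\frac t{\nu(u)}\Big)\nu(u,x).$$

Section 6 shows that the waiting time $\nu(u)$ cannot be replaced by $c\,\nu(u)$ with $c<1$. Nor can it be replaced, near a point $x$, by $\nu(u,x)$. The second example answers the question in [DGL, §1.4].

The proofs also give non-integrable versions of theorems of Skoda [S] and Demailly [De]. Related questions on tamed four-manifolds are discussed in [TWZZ].

**Theorem C.** *Let $u\in\mathrm{PSH}(\theta)$. Then $e^{-u/\tau}\in L^1(M)$ for every $\tau>\nu(u)$. If $\nu(u)=0$, there are smooth $u_j\downarrow u$ and positive $\epsilon_j\to0$ with $\theta+\epsilon_j\omega+i\partial\bar\partial u_j>0$.*

In the Kähler case more is known than Theorem B states. The exact waiting time is the Arnold multiplicity, and before that time the flow is smooth off an analytic set [DL, DGL]. I do not prove these two refinements for non-integrable $J$.

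### Method and credits

The main new ingredient is Lemma 3.4. It builds directly from $u$ a bounded quasi-plurisubharmonic function whose Laplacian dominates $e^{-u/\tau}$ up to constants. This replaces both Skoda's and Kołodziej's theorems. The second ingredient is an estimate of the real Hessian that does not depend on derivatives of the initial data (§4).

Several ideas are borrowed.

- Maxima over balls are classical [K], and the linear correction to $\log r$ is Chirka's (see [IR]). Measuring the loss of positivity by Lelong numbers is Demailly's idea.
- The form of the subsolution in §5 and the estimates of $\dot\varphi$ follow [TZ, ST, GZ].
- Persistence of poles and the uniqueness argument are modelled on [DL].
- The largest Hessian eigenvalue and the exponential weight come from [CTW]. Adding $|d\varphi|^2$ to the Hessian is a device of Błocki [B].

## 2. Conventions and quoted facts

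Let $g$ be the Riemannian metric of $\omega$, with distance $d$. Let $\nabla$ be its Chern connection. Then $\nabla g=\nabla J=0$, and since the torsion has no $(1,1)$-part,
$$i\partial\bar\partial f(X,JX)=\tfrac12\big(\nabla^2f(X,X)+\nabla^2f(JX,JX)\big).\tag{2.1}$$
Put $\Delta f=\mathrm{tr}_\omega\, i\partial\bar\partial f$. A smooth function $f$ *touches $u$ from above* at $x$ if $f\ge u$ near $x$ and $f(x)=u(x)$.

Given $\epsilon>0$, near any point there is a quadratic polynomial $q$ with
$$\theta\le i\partial\bar\partial q\le\theta+\epsilon\omega.\tag{2.2}$$
Local results on $J$-plurisubharmonic functions therefore apply to $\mathrm{PSH}(\theta)$. We use three facts.

**(P1)** [HL, §8 and Appendix A]. The functions in $\mathrm{PSH}(\theta)$, represented by $u(x)=\lim_{r\to0}\operatorname{ess\,sup}_{B(x,r)}u$, are exactly the upper semicontinuous functions $u\not\equiv-\infty$ such that $(\theta+i\partial\bar\partial f)(x)\ge0$ whenever $f$ touches $u$ from above at $x$. The same equivalence holds for the inequality $\Delta u\ge0$.

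**(P2)** A sequence $u_j\in\mathrm{PSH}(C\omega)$ with $\max u_j$ bounded has an $L^1$-convergent subsequence. If $u_j\to u$ in $L^1$, then
$$\limsup_j\max_L(u_j-f)\le\max_L(u-f)$$
for $L$ compact and $f$ continuous. These are the usual compactness theorem and Hartogs lemma for the linear inequality $\Delta u\ge-Cn$.

**(P3)** [HLP, Corollary 4.2]. Every point has arbitrarily small neighbourhoods on which each $J$-plurisubharmonic function is a decreasing limit of smooth ones.

## 3. Maxima over balls

Let $u\in\mathrm{PSH}(\theta)$ with $\|\theta\|_{C^1}\le B$, and put
$$m_r(x)=\max_{\bar B(x,r)}u.$$
Then $m_r\downarrow u$ as $r\downarrow0$. The large constant $A$ and the small constant $r_0$ below depend only on $(M,J,g)$ and $B$.

**Lemma 3.1.** *For $0<r<4r_0$, the function $m_r(x)+r$ is a convex increasing function of $\sigma(r)=\log r^2-Ar$.*

*Proof.* Take $4r_0$ less than $2/A$ and less than the injectivity radius, so that $0<\sigma'<2/r$. Given $r_1<r_2$, choose $a>0$ and $b$ so that $f(r)=a\sigma(r)-r+b$ equals $m_r(x)$ at $r_1$ and $r_2$.

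Suppose that the upper semicontinuous function $m_r(x)-f(r)$ has a positive maximum over $[r_1,r_2]$, attained at $r$. Choose $y\in\bar B(x,r)$ with $u(y)=m_r(x)$.

If $d(x,y)<r$, then $m_{r'}(x)\ge m_r(x)$ for $r'$ near $r$. Hence $f$ has a local minimum at $r$. This is impossible, since $f$ is strictly concave.

If $d(x,y)=r$, then $\tilde f=f(d(x,\cdot))$ plus a constant touches $u$ from above at $y$. For the unit radial vector $e$ at $y$, (2.1) gives
$$2i\partial\bar\partial\tilde f(e,Je)=f''+f'\Big(\frac1r+O(1)\Big)\le\frac{a(C-A)}r-\frac1r+C.$$
For $A\ge C$ and $r_0$ small, this contradicts (P1). ∎

We record some consequences. For $r$ bounded away from zero, $m_r(x)$ is bounded, since it is at least the mean of $u$ over the ball. By convexity and the inequality
$$m_r(x')\le m_{r+d(x,x')}(x),\tag{3.1}$$
the function $m$ is locally Lipschitz on $M\times(0,4r_0)$.

For $r\le r_0$ define
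$$\nu_r(x)=\frac{m_{2r}(x)-m_r(x)+r}{\sigma(2r)-\sigma(r)},\qquad N_r(u)=\max_M\nu_r .$$
The continuous functions $\nu_r$ decrease to $\nu(u,\cdot)$ as $r\downarrow0$. By compactness, $N_r(u)\downarrow\nu(u)$. Convexity and (3.1) also give
$$\mathrm{Lip}(m_r)\le\frac{2N_r(u)}r,\qquad u\le\nu(u,x)\log d(x,\cdot)^2+C.\tag{3.2}$$

Finally, let $u_j\in\mathrm{PSH}(\theta^j)$ with $\|\theta^j\|_{C^1}\le B$, and suppose $u_j\to u$ in $L^1$. If $x_j\to x$ and $\eta>0$ is small, (P1) and (P2) give
$$m_{r-\eta}(x)\le\liminf m^{u_j}_r(x_j)\le\limsup m^{u_j}_r(x_j)\le m_{r+\eta}(x).$$
Hence, for each fixed $r\le r_0$,
$$m_r^{u_j}\to m_r\ \text{ uniformly},\qquad N_r(u_j)\to N_r(u).\tag{3.3}$$

**Lemma 3.2.** *For $r\le r_0$ we have $m_r\in\mathrm{PSH}\big(\theta+C(r+N_r(u))\,\omega\big)$, where $C$ depends only on $(M,J,g)$ and $B$.*

*Proof.* Let $f$ touch $m_r$ from above at $x$. By (3.2), $|df(x)|\le2N_r(u)/r$. Write $m_r(x)=u(y)$, where $y=\exp_x(\ell e)$, $|e|=1$ and $0\le\ell\le r$. If $\ell=0$, then $f$ touches $u$ from above and (P1) applies. Assume $\ell>0$. We construct a local diffeomorphism that moves every point by distance $\ell$, sends $x$ to $y$, and has complex linear differential at $x$.

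Let $P$ be Levi-Civita transport along $\gamma(s)=\exp_x(se)$ from $x$ to $y$. It is complex linear up to $O(\ell)$. Take a unitary basis of $T_xM$ beginning with $e$, and apply Hermitian Gram–Schmidt to its image under $P$. This gives a complex linear isometry $U:T_xM\to T_yM$ with
$$Ue=Pe,\qquad|U-P|\le C\ell.$$
Let $Y_v$ be the Jacobi field with $Y_v(0)=v$ and $Y_v(\ell)=Uv$, and put $Lv=Y_v'(0)$. The Jacobi equation gives
$$P^{-1}Uv=v+\ell Lv+O(\ell^2|v|+\ell^3|Lv|),$$
so $|L|\le C$. The function $g(Y_v,\dot\gamma)$ is affine and has equal values at the endpoints, so $Lv\perp e$.

There is therefore a unit vector field $X$ near $x$ with $X(x)=e$, with Levi-Civita derivative $L$ at $x$, and with uniformly bounded $2$-jet at $x$. Indeed, one can normalize $e+Lz$ in normal coordinates $z$. Put $\Phi(z)=\exp_z(\ell X(z))$. Then
$$\Phi(x)=y,\qquad d\Phi_x=U,\qquad d(z,\Phi(z))=\ell .$$
In a chart from a fixed finite atlas, the $2$-jet of $\Phi-\mathrm{id}$ at $x$ is $O(\ell)$.

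Since $u\circ\Phi\le m_r\le f$, the function $F=f\circ\Phi^{-1}$ touches $u$ from above at $y$. The chain rule gives
$$\nabla^2f(v,v)=\nabla^2F(Uv,Uv)+O(\ell\,|df|\,|v|^2).$$
As $U$ is complex linear, (2.1) and (P1) yield, at $x$,
$$i\partial\bar\partial f\ge-U^*\theta_y-C\ell|df|\,\omega\ge-\theta-C(r+N_r(u))\,\omega .$$
The lemma follows from (P1). ∎

**Lemma 3.3.** *If $\nu(u)=0$, there are smooth $u_j\downarrow u$ and positive $\epsilon_j\to0$ with $\theta+\epsilon_j\omega+i\partial\bar\partial u_j>0$. If $\theta>0$, the same holds with $\epsilon_j=0$ for every $u\in\mathrm{PSH}(\theta)$.*

*Proof.* We first recall Richberg's gluing argument. Let $w\in\mathrm{PSH}(\theta')$ be continuous and let $\epsilon>0$. By (2.2), (P3) and Dini's theorem, there is a finite open cover $(U_k)$ with the following property. For every $\delta>0$ there are smooth functions $w_k$ near $\bar U_k$ with
$$|w_k-w|<\delta/10,\qquad\theta'+\epsilon\omega+i\partial\bar\partial w_k\ge0.$$
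Fix $\zeta_k\in C_c^\infty(U_k)$ with $\zeta_k\ge0$ and $\max_k\zeta_k\equiv1$. Let $\tilde w$ be the regularized maximum, with parameter $\delta/10$, of the functions $w_k+\delta\zeta_k$. It is smooth on $M$ and within $2\delta$ of $w$. For small $\delta$ it satisfies $\theta'+2\epsilon\omega+i\partial\bar\partial\tilde w>0$.

If $\nu(u)=0$, this and Lemma 3.2 give the required $u_j$, chosen so that
$$m_{1/j}+\tfrac1{j+1}<u_j<m_{1/j}+\tfrac1j.$$

Now let $\theta>0$, and let $h>u$ be continuous. For large $k$, the bounded function $u'=\max(u,-k)\in\mathrm{PSH}(\theta)$ is less than $h$. It has zero Lelong numbers, so the first part gives $u'_j\downarrow u'$. For some $\eta>0$ we have $u_j'<h-\eta$ for all large $j$. If $C\theta\ge\omega$ and $j$ is large, then $w=(1-C\epsilon_j)u'_j+\eta/2$ satisfies $u<w<h$ and $\theta+i\partial\bar\partial w>0$. Apply this inductively with $h=\min(h_j,u_{j-1})$, where $h_j>u$ are continuous and decrease to $u$. ∎

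**Lemma 3.4.** *Suppose $\rho\le r_0$, $N_\rho(u)\le a<\tau$ and $|m_\rho|\le K$. There is a continuous $v\in\mathrm{PSH}(\omega)$ with $0\le v\le1$ such that*
$$n+\Delta v\ge c\,e^{-u/\tau}$$
*in the sense of distributions. Here $c>0$ depends only on $(M,J,g)$, $B$, $\rho$, $a$, $\tau$ and $K$.*

*Proof.* Note that $a>0$. For $r\le\rho$, Lemmas 3.1 and 3.2 give
$$a\log r^2-C_0\le m_r\le K,\qquad i\partial\bar\partial m_r\ge-C\omega.\tag{3.4}$$
Put $\kappa=2(1-a/\tau)\in(0,2)$ and $\epsilon=\kappa/(1+2a)$. Define
$$\tilde v=\int_0^\rho e^{\epsilon m_r}r^{\epsilon-1}\,dr,\qquad \mathcal I(x)=\int_0^\rho|dm_r(x)|^2\,r^{\kappa-1}\,dr .$$
The function $\tilde v$ is continuous, and $0\le\tilde v\le C$.

Since $m_r$ is Lipschitz and $i\partial\bar\partial m_r$ has measure coefficients, the Leibniz rule gives
$$i\partial\bar\partial e^{\epsilon m_r}=\epsilon e^{\epsilon m_r}\,i\partial\bar\partial m_r+\epsilon^2e^{\epsilon m_r}\,i\partial m_r\wedge\bar\partial m_r.$$
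By (3.4), $e^{\epsilon m_r}r^{\epsilon-1}\ge c\,r^{\kappa-1}$. Integrating in $r$, we obtain
$$i\partial\bar\partial\tilde v\ge-C\omega,\qquad\Delta\tilde v\ge c\,\mathcal I-C.\tag{3.5}$$

It remains to bound $\mathcal I$ from below. We have $m_{r+h}(x)=\max_{\bar B(x,h)}m_r$. Hence $\partial_rm_r\le|dm_r|$ wherever $m$ is differentiable. By Rademacher's theorem, Fubini's theorem and Cauchy–Schwarz, for almost every $x$ and all $s\le\rho$,
$$m_s(x)-u(x)\le\int_0^s|dm_r(x)|\,dr\le\Big(\mathcal I(x)\,\frac{s^{2-\kappa}}{2-\kappa}\Big)^{1/2}.$$
Define $s$ by $a\log s^2=u(x)+C_0+1$. If $s>\rho$, then $e^{-u(x)/\tau}\le C$. If $s\le\rho$, the left side above is at least $1$ by (3.4), so
$$\mathcal I(x)\ge(2-\kappa)\,s^{-2a/\tau}=c\,e^{-u(x)/\tau}.$$
Thus $1+\mathcal I\ge c\,e^{-u/\tau}$ almost everywhere. By (3.5), $v=\tilde v/C_1$ has the required properties for $C_1$ large. ∎

Since $n+\Delta v$ is a finite measure, Lemmas 3.3 and 3.4 prove **Theorem C**.

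If $u$ is continuous and $f$ touches $v$ from above at $x$, then at $x$
$$\omega+i\partial\bar\partial f\ge0,\qquad n+\Delta f\ge c\,e^{-u/\tau}.\tag{3.6}$$
The first inequality is (P1). If the second failed, then for small $\eta>0$ the function $v-f-\eta\,d(x,\cdot)^2$ would be $\Delta$-subharmonic near $x$ and would have a strict local maximum at $x$.

## 4. Interior estimates

**Proposition 4.1.** *Let $\hat\omega_t=\hat\omega_0+t\hat\chi\ge\delta\omega$, for $0\le t\le b$, be smooth real $(1,1)$-forms, where $\delta>0$. Let $F\in C^\infty(M)$. Suppose that $\varphi\in C^\infty(M\times[0,b])$ solves*
$$\dot\varphi=\log\frac{\omega_t^n}{\omega^n}-F,\qquad\omega_t=\hat\omega_t+i\partial\bar\partial\varphi>0,$$
*with $|\varphi|\le K$ and $b\le K$. Then for $0<b'<b$ and every $k$, on $M\times[b',b]$ we have $\|\varphi\|_{C^k}\le C_k$ and $\omega_t\ge C^{-1}\omega$. The constants depend only on $(M,J,g)$, $k$, $\delta$, $K$, $b'$, and bounds for $\hat\omega_0$, $\hat\chi$, $F$ and their derivatives.*

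*Proof.* Let $G=\omega_t(\cdot,J\cdot)$ and $\hat g=\hat\omega_t(\cdot,J\cdot)$. Let $H$ be the symmetric part of $\nabla^2\varphi$. Then
$$G=\hat g+\tfrac12\big(H+H(J\cdot,J\cdot)\big),\qquad2\dot\varphi=\log\det\nolimits_gG-2F.\tag{4.1}$$
At a given point, let $E_1,\dots,E_{2n}$ be a $G$-orthonormal basis with $E_{2k}=JE_{2k-1}$. We write $|\cdot|$ for $g$-norms and $\|\cdot\|$ for $G$-norms. Put
$$\mathcal F=\sum_a|E_a|^2,\qquad\square f=\sum_a\nabla^2f(E_a,E_a)-2\dot f .$$
For $1$-forms we have $\|\xi\|^2\le\mathcal F|\xi|^2$ and $\|\xi\circ J\|=\|\xi\|$. We often use
$$\|\xi+\eta\|^2\ge(1-\epsilon)\|\xi\|^2-\epsilon^{-1}\|\eta\|^2.\tag{4.2}$$

Let $\mathcal T$ be the torsion of $\nabla$. The Ricci identity gives the following *commutation rule*. Exchanging two adjacent arguments $Y,Z$ of $\nabla^k\varphi$ changes it by $\pm\nabla^{k-1}\varphi(\dots,\mathcal T(Y,Z),\dots)$, with the other arguments unchanged, plus a tensor of norm at most $C\sum_{1\le l\le k-2}|\nabla^l\varphi|$.

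**Step 1: the time derivative.** We have
$$\square\varphi=2n-\mathrm{tr}_G\hat g-2\dot\varphi,\qquad\square\dot\varphi=-\mathrm{tr}_G\,\partial_t\hat g .$$
Thus $\square(t\dot\varphi-\varphi-nt)=\mathrm{tr}_G(\hat g|_{t=0})>0$, and so $t\dot\varphi\le2K+nt$.

Choose $A_1>0$ with $A_1\hat g+\partial_t\hat g\ge g$. At a minimum point of $\dot\varphi+A_1\varphi-n\log t$,
$$\mathcal F\le2A_1n-2A_1\dot\varphi+2n/t.$$
The AM–GM inequality gives $\mathcal F\ge2n\,e^{-(\dot\varphi+F)/n}$. Hence $e^{-\dot\varphi/n}\le C/t$ at that point, and therefore $\dot\varphi\ge n\log t-C$ everywhere.

After each of Steps 1–3 we move the time origin forward by $b'/4$. So we may now assume $|\dot\varphi|\le C$. The eigenvalues of $G$ come in equal pairs, and each is at least $1/\mathcal F$. Hence
$$\mathcal F\ge c,\qquad G\le C\mathcal F^{n-1}g,\qquad\square\varphi\le C-\delta\mathcal F.\tag{4.3}$$

Let $h=e^{D(K-\varphi)}\ge1$, where $D\ge2$ is to be chosen. Below, $C$ is independent of $D$ and $\epsilon$, while $C_D$ may depend on $D$. By (4.3),
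$$\square h\ge Dh(\delta\mathcal F-C)+\|dh\|^2/h.$$
This has the following consequence.

> $(*)$ Suppose $f+h+n\log t$ has a local maximum at a point of $M\times(0,b]$. Suppose that at this point, with $\epsilon=1/(10h)$,
> $$\square f\ge R-5\epsilon\|df\|^2-C\mathcal F/\epsilon-C_D .$$
> If $\delta D\ge10C+1$, then $R+\|d\varphi\|^2+\mathcal F\le C_D/t$ there.

Indeed, at that point $df=-dh$ and $\square(f+h)\le2n/t$. Also $\|dh\|^2/(2h)\ge\|d\varphi\|^2$.

**Step 2: the gradient.** Put $\beta=|d\varphi|^2$ and $\Xi=\sum_a|\nabla_{E_a}d\varphi|^2$. Differentiating (4.1) gives
$$2\,d\dot\varphi(Y)=\sum_a\nabla^3\varphi(Y,E_a,E_a)+O(\mathcal F|Y|).$$
The commutation rule gives
$$|\nabla^3\varphi(E_a,E_a,Y)-\nabla^3\varphi(Y,E_a,E_a)|\le C|Y|\big(|E_a||\nabla_{E_a}d\varphi|+|E_a|^2\sqrt\beta\big).$$
Take $Y=\operatorname{grad}\varphi$. For $0<\epsilon\le1$ we obtain
$$\square\beta\ge2\Xi-C\sqrt{\beta\mathcal F\Xi}-C(1+\beta)\mathcal F\ge(2-\epsilon)\Xi-C(1+\beta)\mathcal F/\epsilon.\tag{4.4}$$

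At a point where $\beta\ge1$, set
$$V=\frac{\operatorname{grad}\varphi}{\sqrt\beta},\qquad p=\nabla^2\varphi(\cdot,V)=\frac{d\beta}{2\sqrt\beta},\qquad q=\nabla^2\varphi(J\cdot,JV).$$
Then $\Xi\ge\|p\|^2+\|q\|^2$. By (4.1), $|q+p-2G(\cdot,V)|\le C\sqrt\beta$. Moreover $\|p-2G(\cdot,V)\|^2\ge\|p\|^2-4|p|$. So (4.2) gives
$$\Xi\ge(2-\epsilon)\|p\|^2-4|p|-C\beta\mathcal F/\epsilon.$$
Inserting this in (4.4), we get
$$\square\log\beta\ge-\epsilon\|d\log\beta\|^2-4\beta^{-1/2}|d\log\beta|-C\mathcal F/\epsilon .$$

Consider a maximum point of $t^n\beta e^h$. We may assume $t>0$ and $\beta\ge1$ there. At this point $|d\log\beta|=Dh\sqrt\beta$, so $(*)$ applies with $R=0$. By (4.3),
$$\beta\le C\mathcal F^{n-1}\|d\varphi\|^2\le C_Dt^{-n}.$$
Hence $t^n\beta$ is bounded everywhere. From now on we assume $\beta\le C$, and we choose $D$ anew.

**Step 3: the real Hessian.** Let $\lambda$ be the largest eigenvalue of $H$ with respect to $g$. Since $\mathrm{tr}_gH\ge-C$, we have $|\nabla^2\varphi|\le C\lambda$ wherever $\lambda\ge1$.

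*Claim.* Let $0<\epsilon\le1/10$, and suppose $\lambda\ge C/\epsilon$ at $(x,t)$, with $C$ large. Then near $(x,t)$ there is a smooth function $\tilde\lambda\le\lambda$ such that, at $(x,t)$, $\tilde\lambda=\lambda$ and
$$\square\tilde\lambda\ge(1-4\epsilon)\frac{\|d\tilde\lambda\|^2}\lambda-\frac{2|d\tilde\lambda|^2}{\lambda^2}-\frac C\epsilon\lambda\mathcal F.\tag{4.5}$$

To prove this, let $V$ be a $g$-unit eigenvector for $\lambda$. Put $\gamma=G(V,V)$ and take $E_1=V/\sqrt\gamma$. Define
$$\mathcal S(Y,Z)=(\nabla_YH)(V,Z),\qquad p=\mathcal S(\cdot,V),\qquad q=\mathcal S(J\cdot,JV),\qquad W=\nabla_VG .$$
Let $V^\perp$ be the $g$-orthogonal complement of $V$. Let $s_a\in V^\perp$ be $g$-dual to $\mathcal S(E_a,\cdot)|_{V^\perp}$, and put $\Sigma=\sum_a|s_a|^2$.

Given vectors $Z_a\in V^\perp$, choose a time-independent $g$-unit vector field $X$ near $x$ with $X(x)=V$ and $\nabla_{E_a}X=Z_a$. Put $\tilde\lambda=H(X,X)$. At $(x,t)$ the form $P=\lambda g-H$ satisfies $0\le P\le C_2\lambda g$ and $P(V,\cdot)=0$. Therefore $d\tilde\lambda=p$ and
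$$\square\tilde\lambda=\sum_a\nabla^4\varphi(E_a,E_a,V,V)-2\dot H(V,V)+Q(Z),$$
where
$$Q(Z)=\sum_a\big(4g(s_a,Z_a)-2P(Z_a,Z_a)\big).$$
Differentiating (4.1) twice gives
$$2\dot H(V,V)=\sum_a\nabla^4\varphi(V,V,E_a,E_a)-\|W\|^2+O(\mathcal F).$$
Four exchanges turn $(E_a,E_a,V,V)$ into $(V,V,E_a,E_a)$. By the commutation rule, each contributes $\pm\mathcal S(E_a,\mathcal T(E_a,V))+O(\lambda|E_a|^2)$. Hence
$$\square\tilde\lambda\ge\|W\|^2+Q(Z)-C\sqrt{\mathcal F}\,\big(\|p\|+\sqrt\Sigma\big)-C\lambda\mathcal F.$$

Put $\mu=H(JV,JV)$ and $\gamma'=\frac12(\lambda-\mu+1)>0$. Consider the two choices
$$Z_a'=\frac{\mathcal S(E_a,JV)}{2\gamma'}JV,\qquad Z''_a=\frac{s_a}{C_2\lambda}.$$
They give $Q(Z')\ge\|q\|^2/\gamma'$ and $Q(Z'')\ge2\Sigma/(C_2\lambda)$. Take $Z=(1-\epsilon)Z'+\epsilon Z''$. Since $Q$ is concave, Young's inequality yields
$$\square\tilde\lambda\ge(1-\epsilon)\Big(\|W\|^2+\frac{\|q\|^2}{\gamma'}\Big)-\epsilon\frac{\|p\|^2}\lambda-\frac C\epsilon\lambda\mathcal F.\tag{4.6}$$

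Let $w=2W(\cdot,V)$ and $p'=w-q$. By (4.1) and the commutation rule, $|p'-p|\le C\lambda$. The form $W$ is symmetric and $J$-invariant. Keeping only its first two rows and columns in the basis $(E_a)$, we get
$$\|W\|^2\ge2\sum_{a\le2}W_{a1}^2+4\sum_{a\ge3}W_{a1}^2=\sum_{a\le2}\frac{w_a^2}{2\gamma}+\sum_{a\ge3}\frac{w_a^2}{\gamma}.$$
By (4.1), $\gamma=\hat g(V,V)+\frac12(\lambda+\mu)$. So $\lambda'=\gamma+\gamma'$ lies in $[\lambda,\lambda+C]$. The inequality $y^2/\alpha+z^2/\alpha'\ge(y-z)^2/(\alpha+\alpha')$ now gives
$$\|W\|^2+\frac{\|q\|^2}{\gamma'}\ge\sum_{a\le2}\frac{(p_a')^2}{\lambda'+\gamma}+\sum_{a\ge3}\frac{(p'_a)^2}{\lambda'}\ge\frac{\|p'\|^2}{\lambda'}-\frac{|p'|^2}{\lambda^2}.$$
The last step uses $\gamma\sum_{a\le2}(p'_a)^2=p'(V)^2+p'(JV)^2\le|p'|^2$. Finally,
$$\frac1{\lambda'}\ge\frac{1-\epsilon}\lambda,\qquad\|p'\|^2\ge(1-\epsilon)\|p\|^2-\frac C\epsilon\lambda^2\mathcal F,\qquad|p'|^2\le2|p|^2+C\lambda^2 .$$
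Inserting these in (4.6) proves the Claim.

Now consider a maximum point of $t^n(\lambda+\beta)e^h$, and put $\epsilon=1/(10h)$ there. We may assume $t>0$ and $\lambda\ge C/\epsilon$ with $C$ large, since otherwise the maximum is at most $C_D$. Put $\Lambda=\tilde\lambda+\beta$. Then $\log\Lambda+h+n\log t$ has a local maximum at this point.

There $d\Lambda=-\Lambda\,dh$, $|d\beta|\le C\lambda$ and $\|d\beta\|^2\le C\Xi$. Thus
$$|d\tilde\lambda|\le C_D\lambda,\qquad\|d\tilde\lambda\|^2\ge(1-\epsilon)\|d\Lambda\|^2-C\Xi/\epsilon .$$
By (4.4) we also have $\square\beta\ge\Xi-C\mathcal F$. Add this to (4.5). Since $\lambda\le\Lambda$ and $\epsilon\lambda$ is large, we obtain
$$\square\log\Lambda\ge\frac\Xi{2\Lambda}-5\epsilon\|d\log\Lambda\|^2-\frac C\epsilon\mathcal F-C_D.$$
By $(*)$, $\Xi/\Lambda+\mathcal F\le C_D/t$. Then (4.3) gives
$$\lambda^2\le|\nabla^2\varphi|^2\le C\mathcal F^{n-1}\Xi\le C_Dt^{-n}\lambda.$$
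Hence $t^n|\nabla^2\varphi|$ is bounded everywhere.

**Step 4: higher derivatives.** We may now assume $|\nabla^2\varphi|\le C$, and so $C^{-1}g\le G\le Cg$. In a local unitary frame the equation reads
$$2\dot\varphi=\min_{\mathsf A}\big(\mathrm{tr}(\mathsf AH)+\mathrm{tr}(\mathsf A\hat g)-\log\det\mathsf A-2n\big)-2F.$$
The minimum is over $J$-invariant symmetric matrices with $C^{-1}\le\mathsf A\le C$. This is a uniformly parabolic Bellman equation with smooth coefficients. The Evans–Krylov theorem gives interior $C^{2+\alpha,1+\alpha/2}$ bounds ([Kr]; see [C1] for this setting). Schauder estimates give the rest. ∎

## 5. Proofs of Theorems A and B

We begin with three observations.

First, if some $u\in\mathrm{PSH}(\theta)$ has $\nu(u)=0$, then
$$I(\theta)=(0,T(\theta)).\tag{5.1}$$
Indeed, let $\theta_\tau+i\partial\bar\partial\psi>0$ and $0<t<\tau$. With $u_j$ from Lemma 3.3 and $j$ large, the function $(1-t/\tau)u_j+(t/\tau)\psi$ shows that $t\in I(\theta)$. In particular, (5.1) holds if $\theta>0$.

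Second, if $[t_1,t_2]\subset I(\theta)$, there is a smooth $\psi_t$, affine in $t$, with $\theta_t+i\partial\bar\partial\psi_t>0$ on $[t_1,t_2]$. If $\varphi$ solves $(E_\theta)$, then $\varphi-\psi$ solves the equation of Proposition 4.1 with $F=\dot\psi$. The maximum principle bounds $|\varphi|$ on $[t_1,t_2]$ in terms of $\max|\varphi_{t_1}|$. The same $\psi_t$ works for all forms close to $\theta$.

Third, for smooth $u$ with $\theta+i\partial\bar\partial u>0$, Zheng's theorem gives a smooth solution of $(E_\theta)$ on $M\times[0,T(\theta))$ starting from $u$.

Fix $0<S\le T(\theta)$. An *approximating sequence* is a sequence of smooth solutions $\varphi^j$ of $(E_{\theta^j})$ on $M\times[0,S_j)$, where $\theta^j\to\theta$ in $C^\infty$ and $\liminf S_j\ge S$. We write $u_j=\varphi^j_0$.

**Lemma 5.1.** *Let $(\varphi^j)$ be an approximating sequence with $u_j\to u\in\mathrm{PSH}(\theta)$ in $L^1$.*

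*(i) If $\tau\in I(\theta)$ and $\nu(u)<\tau<S$, there is $C$ such that, for all large $j$,*
$$\varphi^j_t\ge(1-t/\tau)u_j+nt\log t-Ct\qquad(0<t\le\tau).$$

*(ii) If $f>u$ is smooth and $b<S$, there is $C$ such that $\varphi^j_t\le f+Ct$ for $0\le t\le b$ and all large $j$.*

*(iii) If $t<\min(S,\nu(u,x)/n)$, then $\limsup_j\varphi_t^j\le(\nu(u,x)-nt)\log d(x,\cdot)^2+C$.*

*(iv) If $(\nu(u),S)\subset I(\theta)$, a subsequence converges in $C^\infty_{\rm loc}(M\times(\nu(u),S))$ to a solution of $(E_\theta)$.*

*Proof.* (i) Choose $\psi$ and $\delta>0$ with $\theta^j_\tau+i\partial\bar\partial\psi\ge2\delta\omega$ for large $j$. Choose $\rho$ and $a$ with $N_\rho(u)<a<\tau$. By (3.3), Lemma 3.4 applies to $u_j$ for large $j$. It gives functions $v_j$ with a constant $c$ independent of $j$. Put
$$\underline\varphi_t=\Big(1-\frac t\tau\Big)u_j+\frac t\tau(\psi+\delta v_j)+n(t\log t-t)-C_3t.$$

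Suppose that $\underline\varphi-\varphi^j$ has a positive maximum over $M\times[0,\tau]$, at $(x,t)$. Then $t>0$. Up to an additive constant, the smooth function
$$f=\frac\tau{t\delta}\Big(\varphi^j_t-\Big(1-\frac t\tau\Big)u_j-\frac t\tau\psi\Big)$$
touches $v_j$ from above at $x$. By (3.6), the form $\alpha=\omega+i\partial\bar\partial f$ satisfies $\alpha\ge0$ and $\mathrm{tr}_\omega\alpha\ge ce^{-u_j/\tau}$ at $x$. There
$$\theta^j_t+i\partial\bar\partial\varphi^j_t=\Big(1-\frac t\tau\Big)(\theta^j+i\partial\bar\partial u_j)+\frac t\tau\big(\theta^j_\tau+i\partial\bar\partial(\psi+\delta f)\big)\ge\frac{t\delta}\tau(\omega+\alpha).$$
Since $(\omega+\alpha)^n\ge(\mathrm{tr}_\omega\alpha)\,\omega^n$, at $(x,t)$ we obtain
$$n\log\frac{t\delta}\tau+\log c-\frac{u_j}\tau\le\dot\varphi^j\le\partial_t\underline\varphi=\frac{\psi+\delta v_j-u_j}\tau+n\log t-C_3.$$
This is false if $C_3$ is large, independently of $j$. Hence $\varphi^j\ge\underline\varphi$, which gives (i).

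(ii), (iii) Let $\Psi$ be smooth on $M\times[0,b]$. Suppose $\Psi_0>u$ and $\theta^j_t+i\partial\bar\partial\Psi<e^{\dot\Psi/n}\omega$ for all $j$. By (P2), $u_j<\Psi_0$ for large $j$. Then $\varphi^j\le\Psi$, because at a positive maximum of $\varphi^j-\Psi$ we would have both $\dot\varphi^j\ge\dot\Psi$ and $\dot\varphi^j<\dot\Psi$.

For (ii), take $\Psi=f+Ct$.

For (iii), let $\xi$ be a smooth function that equals $d(x,\cdot)^2$ near $x$ and is positive away from $x$. For $0<\epsilon<1$ put $\ell_\epsilon=\log(\epsilon+\xi)$. Since $|d\xi|^2\le C\xi$, we have $|\nabla^2\ell_\epsilon|\le Ce^{-\ell_\epsilon}$. By (3.2), for $b<\min(S,\nu(u,x)/n)$ we may take
$$\Psi=(\nu(u,x)-nt)\,\ell_\epsilon+C(1+t),$$
with $C$ independent of $\epsilon$. Let $j\to\infty$ and then $\epsilon\to0$.

(iv) Let $[t_1,t_2]\subset(\nu(u),S)$. By (ii), and by (i) with $\tau=t_1$, the functions $\varphi^j_{t_1}$ are uniformly bounded. Apply the second observation above, Proposition 4.1, and a diagonal argument. ∎

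**Lemma 5.2.** *Let $(\varphi^j)$ be an approximating sequence.*

*(a) Suppose $u_j\to u\in\mathrm{PSH}(\theta)$ in $L^1$ and $\nu(u)=0$. Then a subsequence converges in $C^\infty_{\rm loc}(M\times(0,S))$ to a solution $\varphi$ of $(E_\theta)$. As $t\to0$, $\varphi_t\to u$ pointwise and in $L^1$. For each $\tau\in(0,S)$ there is $C$ with*
$$\varphi_t\ge(1-t/\tau)u+nt\log t-Ct\qquad(0<t<\tau).\tag{5.2}$$

*(b) Conversely, suppose $\varphi^j\to\varphi$ in $C^\infty_{\rm loc}(M\times(0,S))$. Then $u_j$ converges in $L^1$ to some $u\in\mathrm{PSH}(\theta)$ with $\nu(u)=0$, and the conclusions of (a) hold for $\varphi$.*

*Proof.* (a) The convergent subsequence comes from (5.1) and Lemma 5.1(iv). Lemma 5.1(i) gives (5.2) almost everywhere, and hence everywhere by (P1). Lemma 5.1(ii) gives $\limsup_{t\to0}\varphi_t\le u$. So $\varphi_t\to u$ pointwise, and in $L^1$ by dominated convergence.

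(b) Let $\omega^j_t$ be the metrics of $\varphi^j$. A direct computation gives
$$(\mathrm{tr}_{\omega^j_t}\,i\partial\bar\partial-\partial_t)\big(t\dot\varphi^j-\varphi^j+u_j-nt\big)=\mathrm{tr}_{\omega^j_t}\,\omega^j_0>0.$$
By the maximum principle,
$$u_j\le\varphi^j_t-t\dot\varphi^j_t+nt.$$
The maximum principle also gives $\max u_j\ge\max\varphi^j_t-Ct$. Fixing one $t\in(0,S)$, we see that $\max u_j$ is bounded. By (P2), the sequence $(u_j)$ is precompact in $L^1$.

Let $u\in\mathrm{PSH}(\theta)$ be a limit of a subsequence. If $\nu(u,x)>0$, then Lemma 5.1(iii) makes $\varphi_t$ unbounded for small $t$, which is impossible. So $\nu(u)=0$, and (a) shows that $u=\lim_{t\to0}\varphi_t$. All subsequential limits therefore coincide. ∎

### Proof of Theorem A

*Existence.* Let $u\in\mathrm{PSH}(\theta)$ with $\nu(u)=0$. Take $u_j$ from Lemma 3.3 and put $\theta^j=\theta+\epsilon_j\omega$. Then $T(\theta^j)\ge T(\theta)$. Apply Lemma 5.2(a), with $S=T(\theta)$, to the solutions starting from $u_j$.

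*Initial traces.* Let $\varphi$ be any smooth solution of $(E_\theta)$ on $M\times(0,S)$. Then $S\le T(\theta)$ by the definition of $T(\theta)$. Apply Lemma 5.2(b) to $\varphi^j_t=\varphi_{t+1/j}$ and $\theta^j=\theta+\chi/j$. It shows that $\varphi_t$ converges, pointwise and in $L^1$, to some $u\in\mathrm{PSH}(\theta)$ with $\nu(u)=0$, and that (5.2) holds. We call $u$ the *trace* of $\varphi$. This proves (b).

*Comparison.* Let $\varphi$ and $\varphi'$ solve $(E_\theta)$ on $M\times(0,S)$, with traces $u\ge u'$. Fix $\tau\in(0,S)$. For small $\epsilon>0$ put $s=\epsilon\tau$, and for $t>s$ put
$$t'=\frac{t-s}{1-\epsilon},\qquad w_t=(1-\epsilon)\varphi'_{t'}+\epsilon\varphi_\tau+n(t-s)\log(1-\epsilon).$$
Since $\theta_t=(1-\epsilon)\theta_{t'}+\epsilon\theta_\tau$, we have
$$\theta_t+i\partial\bar\partial w_t\ge(1-\epsilon)(\theta_{t'}+i\partial\bar\partial\varphi'_{t'}).$$
So $w$ is a subsolution of $(E_\theta)$. Hence $\max_M(w_t-\varphi_t)$ is nonincreasing for $t>s$, as long as $t,t'<S$. By (P2) and (5.2), its limit as $t\downarrow s$ is at most
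$$\max_M\big((1-\epsilon)u'+\epsilon\varphi_\tau-\varphi_s\big)\le\epsilon\max_M\varphi_\tau+Cs-ns\log s.$$
Letting $\epsilon\to0$ with $t$ fixed gives $\varphi'\le\varphi$. In particular, a solution of $(E_\theta)$ is determined by its trace.

*Uniqueness in (a).* Let a solution of (1.1) on $M\times(0,S)$ tend to $\Theta=\theta+i\partial\bar\partial u$. It comes from a solution $\varphi'$ of some $(E_{\theta'})$, with trace $u'$. Then $\theta'+i\partial\bar\partial u'=\theta+i\partial\bar\partial u$. By elliptic regularity, $u'=u+f$ with $f$ smooth. So $\varphi'-f$ solves $(E_\theta)$ with trace $u$. Therefore $S\le T$ and $\varphi'-f=\varphi^u$.

*Continuity.* We have shown that $u\mapsto\varphi^u$ is an order-preserving bijection. Let $u^{(j)},u\in\mathrm{PSH}(\theta)$ have zero Lelong numbers. Choose $t_j\to0$ so fast that the shifts $\varphi^j_t=\varphi^{u^{(j)}}_{t+t_j}$ satisfy
$$\varphi^j_0-u^{(j)}\to0\ \text{ in }L^1,\qquad\varphi^j-\varphi^{u^{(j)}}\to0\ \text{ in }C^\infty_{\rm loc}(M\times(0,T)).$$
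These shifts form an approximating sequence. By Lemma 5.2 and uniqueness, $u^{(j)}\to u$ in $L^1$ if and only if $\varphi^{u^{(j)}}\to\varphi^u$ in $C^\infty_{\rm loc}$. This proves (c). ∎

### Proof of Theorem B

Lemma 3.3 gives the $u_j$. The corresponding solutions $\varphi^j$ exist on $[0,T)$ and decrease, by the maximum principle. If $(u'_k)$ is another such sequence, then for each $j$ and $\epsilon>0$ we have $u_k'\le u_j+\epsilon$ for large $k$. So the limit $\varphi$ does not depend on the sequence.

Property 2 follows from (5.1) and Lemma 5.1(iv). Lemma 5.1(i) gives (5.2) for every $\tau\in(\nu(u),T)$. Hence $\varphi_t\in\mathrm{PSH}(\theta_t)$, and property 1 follows as in Lemma 5.2(a).

Inequality (5.2) also gives $\nu(\varphi_t,x)\le(1-t/\tau)\nu(u,x)$. Letting $\tau\downarrow\nu(u)$ proves the upper bound in property 3. The lower bound is Lemma 5.1(iii). ∎

**Remark.** The identity $\chi=-\mathrm{Ric}^{1,1}(\omega)$ entered the analysis of $(E_\theta)$ only when we quoted Zheng's theorem for smooth data. For an arbitrary smooth real $(1,1)$-form $\chi$, that statement follows from short-time existence, the maximum principle and Proposition 4.1. So Theorems A and B also hold for the twisted flows $\partial_t\omega_t=-\mathrm{Ric}^{1,1}(\omega_t)+\eta$.

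## 6. Sharpness of the waiting time

**The constant is optimal.** Let $M=M_1\times M_2$, where $M_1$ is a flat elliptic curve and $M_2$ is any compact connected almost Hermitian manifold. Let $\theta=\omega$ be the product metric, and let $u$ be pulled back from $M_1$, with $\nu(u)>0$. Scale the metric of $M_2$ so that $T>\nu(u)$.

The flow in Theorem B is then the sum of the flows on the two factors. Property 3 on $M_1$, where $n=1$, gives $\nu(\varphi_t)\ge\nu(u)-t$. So $\varphi_t$ is unbounded for every $t<\nu(u)$.

**The waiting time is not local.** The Arnold multiplicity of $u$ at $x$ is
$$\operatorname{Arn}(u,x)=\inf\{\tau>0:\ e^{-u/\tau}\text{ is integrable near }x\}.$$
For $\theta=\omega$ Kähler and $\chi=0$, Di Nezza, Guedj and Lu ask whether the flow of Theorem B always satisfies
$$\operatorname{Arn}(\varphi_t,x)=\max\big(\operatorname{Arn}(u,x)-t,\,0\big).$$
They prove this for $n=1$ and conjecture it in general [DGL, Introduction and §1.4]. It fails for $n=2$.

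**Proposition 6.1.** *There are a Ricci-flat K3 surface $(M,\omega)$, a function $u\in\mathrm{PSH}(\omega)$ and a point $x$ such that $\nu(u,x)=\operatorname{Arn}(u,x)=\frac13$, while*
$$\nu(\varphi_t,x)\ge\tfrac13-\tfrac t2\quad\text{and}\quad\operatorname{Arn}(\varphi_t,x)\ge\tfrac13-\tfrac t2\qquad\text{for }0<t<\tfrac23 .$$

*Proof.* Take an elliptic K3 surface with a section $E$ and only irreducible fibres. Let $F$ be a smooth fibre. Then $E^2=-2$, $E\cdot F=1$ and $F^2=0$. By the Nakai criterion, $E+3F$ is ample.

Let $\theta=\omega$ be the Ricci-flat Kähler form in the class $2\pi(\frac13E+F)$. Then $\chi=0$ and $T=\infty$. Choose $u$ with
$$\omega+i\partial\bar\partial u=2\pi\big(\tfrac13[E]+[F]\big),$$
and take $x\in E\setminus F$.

Let $s$ be a defining section of $F$, and put $\ell_\epsilon=\log(\epsilon+|s|^2)$ for $0<\epsilon<1$. The form $i\partial\bar\partial\ell_\epsilon$ is at most $C\omega$ plus a semipositive form of rank at most one and norm at most $Ce^{-\ell_\epsilon}$. So for $0\le t\le1$,
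$$\big(\omega+(1-t)\,i\partial\bar\partial\ell_\epsilon\big)^2\le Ce^{-\ell_\epsilon}\omega^2$$
wherever the form on the left is positive. As in Lemma 5.1(iii), $(1-t)\ell_\epsilon+C(1+t)$ is an upper barrier. Hence $\varphi_t\le(1-t)\log|s|^2+C$ for $t<1$.

By Siu's decomposition,
$$\tfrac1{2\pi}(\omega+i\partial\bar\partial\varphi_t)=a_t[E]+(1-t)[F]+R_t,$$
where $R_t$ is a closed positive current with zero generic Lelong number along $E$. By Demailly's regularization theorem [De], for each $\eta>0$ the class of $R_t$ contains a current $\ge-\eta\omega$ that is smooth near a generic point of $E$. Restricting these currents to $E$ gives $\{R_t\}\cdot E\ge0$.

On the other hand, $\{R_t\}=(\frac13-a_t)E+tF$. So $t-2(\frac13-a_t)\ge0$, that is, $a_t\ge\frac13-\frac t2$. Near $x$ we have $\varphi_t\le a_t\log|z|^2+C$, where $z=0$ is a local equation of $E$. Both inequalities follow. ∎
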